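\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title[Optimal regularity for singular obstacle problems]{Optimal regularity for singular obstacle problems in the full range $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the singular obstacle problem associated with
$$
\Delta_pu=\gamma(u-\varphi)^{\gamma-1}\ \text{ in }\ \{u>\varphi\},
$$
where $0<\gamma<1$ and $\varphi\in C^{1,\beta}$. For every $1<p<\infty$, we find the optimal exponent $\tau$ of $C^{1,\tau}$ regularity at the free boundary and, for smooth enough obstacles, the exact rate of detachment at each free boundary point. The best exponent for local estimates is shown to be $\min\{\tau,\sigma\}$, where $\sigma$ is the gradient H\"older exponent of $p$-harmonic functions. We also prove that $\sigma\ge c/(p-1)$ for $p\ge2$, with $c>0$ independent of $p$ and of the dimension.
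\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and fix $p\in(1,\infty)$, $\gamma\in(0,1)$ and an obstacle $\varphi\in C^{1,\beta}(\Omega)$, $\beta\in(0,1]$. We consider minimizers of
\begin{equation}\label{J}
J(v):=\int_\Omega\left(\frac{|\nabla v|^p}{p}+(v-\varphi)^\gamma\right)dx
\end{equation}
among the functions $v\in W^{1,p}(\Omega)$ with $v\ge\varphi$ and prescribed boundary values. Off the obstacle, a minimizer solves $\Delta_pu=\gamma(u-\varphi)^{\gamma-1}$, so the forcing is unbounded near the free boundary $\partial\{u>\varphi\}\cap\Omega$. Three exponents compete with $\beta$. Two of them come from scaling:
$$
\tau_p:=\frac{\gamma}{p-\gamma},\qquad \tau_2:=\frac{\gamma}{2-\gamma}.
$$
The third, $\sigma=\sigma(n,p)>0$, is the supremum of the $\alpha\in(0,1)$ for which all $p$-harmonic functions obey an estimate $\|h\|_{C^{1,\alpha}(B_{1/2})}\le C\|h\|_{L^\infty(B_1)}$.

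For $\varphi\equiv0$ and $p=2$, the optimal $C^{1,\tau_2}$ regularity is due to Phillips \cite{P}. The zero obstacle with $p\ge2$ is treated in \cite{LQT,ATeU}, and its two-phase version for all $p>1$ in \cite{AU}. For $\gamma=1$ and general obstacles, the optimal growth at the free boundary was found in \cite{ALS}. The work closest to ours is that of Ara\'ujo, Teymurazyan and Voskanyan \cite{ATV}. For $p\ge2$ and $\varphi\in C^{1,\beta}$, they prove pointwise $C^{1,\min\{\beta,\tau_p\}}$ regularity at the free boundary, and local $C^{1,\alpha}$ regularity with
\begin{equation}\label{old}
\alpha=\min\left\{\sigma^-,\tau_p,\frac{\beta}{p-1}\right\},
\end{equation}
where $\sigma^-$ is any number below $\sigma$. Their argument also detects the exponent $\min\{\beta,\tau_2\}$ where the gradient stays away from zero.

\medskip

Here we cover every $p\in(1,\infty)$. The optimal exponent at the free boundary turns out to be
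\begin{equation}\label{tau}
\tau:=\min\left\{\beta,\frac{\gamma}{\max\{p,2\}-\gamma}\right\}=\min\{\beta,\tau_p,\tau_2\}.
\end{equation}
In particular, the formula of \cite{ATV} does not persist for $p<2$. We obtain \eqref{tau} from a finer estimate. Set
\begin{equation}\label{Phi}
\Phi_m(r):=r^{1+\tau_2}\left(m+r^{\tau_p}\right)^{\frac{2-p}{2-\gamma}},\qquad m\ge0.
\end{equation}
At a free boundary point $y$ we show that
$$
\sup_{B_r(y)}(u-\varphi)\le C\left(r^{1+\beta}+\Phi_{|\nabla\varphi(y)|}(r)\right).
$$
If $\beta>\max\{\tau_p,\tau_2\}$, the left side is comparable to $\Phi_{|\nabla\varphi(y)|}(r)$, from above and from below. The detachment then has order exactly $1+\tau_p$ at critical points of the obstacle, and exactly $1+\tau_2$ at the other free boundary points.

We then pass from pointwise to local regularity, with
\begin{equation}\label{new}
\alpha=\min\{\sigma^-,\tau\}.
\end{equation}
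For $p\ge2$, this replaces $\beta/(p-1)$ in \eqref{old} by $\beta$. No local estimate holds with an exponent above $\min\{\sigma,\tau\}$. In the plane, \eqref{new} gives $u\in C^{1,\tau}_{\loc}(\Omega)$ for all $p$, $\gamma$ and $\beta$.

For $n\ge3$ the value of $\sigma$ is unknown. When $p>2$, the $C^{p'}$ conjecture \cite{ATU17,ATU18} is equivalent to $\sigma>1/(p-1)$, see \cite{MWZ2}. It was recently proved for $p$ close to $2$ in \cite{LeeLee} and for large $p$ in \cite{MWZ1}, with thresholds depending on $n$. We prove the conjectured bound up to an absolute factor:
\begin{equation}\label{dimfree}
\sigma(n,p)\ge\frac{\gamma_0}{p-1}\qquad\text{for all }n\ge2,\ p\ge2.
\end{equation}
To our knowledge, no lower bound independent of $n$ was available in this range. It follows that $u\in C^{1,\tau}_{\loc}(\Omega)$ in every dimension and for every $p\ge2$, provided $\gamma\le\gamma_0$. The constant $\gamma_0$ is small, and we do not prove $C^{1,\tau}_{\loc}$ regularity for all $\gamma<1$ when $n\ge3$. By our results, that statement, with estimates, is equivalent to $\sigma\ge\min\{1,1/(p-1)\}$, which remains open.

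\medskip

The starting point is that, in every interior ball of radius $r$, a minimizer is uniformly $r^{1+\tau}$-close to its $p$-harmonic replacement. We prove this by Stampacchia's truncation method \cite{S}. Growth estimates then follow from the Harnack inequality, as in the classical obstacle problem \cite{C}, and the lower bound from an energy comparison in the spirit of \cite{AC}. For \eqref{dimfree} we double the variables as in \cite{IL} and use the reflection coupling of \cite{LR}. Couplings were applied to $p$-harmonic functions themselves in \cite{LP}, and doubling after an anisotropic rescaling appears in \cite{MWZ1}. We apply them to the gradient, through a product of two phases suggested by \cite{ACF}, with a distance that depends on the two gradient directions.

\medskip

Section \ref{s2} contains the comparison with $p$-harmonic functions, and Section \ref{s3} the local estimates (Theorem \ref{local}). Upper and lower bounds at the free boundary are proved in Sections \ref{s4} and \ref{s5} (Theorems \ref{upper} and \ref{lower}). In Section \ref{s6} we establish \eqref{dimfree}. The main result, Theorem \ref{main}, is assembled in Section \ref{s7}. Known results that we use are stated in Appendix \ref{A}.

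\subsection*{Notations and assumptions}
We write $(f)_B$ for the average of $f$ over $B$, and $(f)_r$ if $B$ has radius $r$ and its center is understood. Outside Section \ref{s6}, constants are universal, that is, they depend only on $n,p,\gamma,\beta$, unless we say otherwise. The symbol $\approx$ means comparability up to such constants. Let
$$
H(\xi):=\frac{|\xi|^p}{p},\quad A(\xi):=|\xi|^{p-2}\xi,\quad V(\xi):=|\xi|^{\frac{p-2}{2}}\xi,\quad G_m(t):=(m+t)^{p-2}t^2.
$$
The quotient $G_m(t)/t$ increases with $t$, and it is standard that
\begin{equation}\label{conv}
\begin{aligned}
H(\xi)-H(\zeta)-A(\zeta)\cdot(\xi-\zeta)&\approx G_{|\zeta|}(|\xi-\zeta|)\approx G_{|\xi|}(|\xi-\zeta|)\\
&\approx|V(\xi)-V(\zeta)|^2.
\end{aligned}
\end{equation}
Let $J_\delta$ be the functional \eqref{J} with potential $\delta(v-\varphi)^\gamma$. Minimizers exist by the direct method. If $u$ minimizes $J_\delta$, then
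\begin{equation}\label{scal}
\frac{u(x_0+rx)-u(x_0)}{Mr}\quad\text{minimizes }J_{\tilde\delta},\qquad\tilde\delta=\delta r^\gamma M^{\gamma-p},
\end{equation}
with the obstacle transformed in the same way. A \emph{normalized minimizer} is a minimizer of $J_\delta$ in $B_1$ with $0<\delta\le1$, $\|u\|_{L^\infty(B_1)}\le1$ and $\|\varphi\|_{C^{1,\beta}(B_1)}\le1$. In Sections \ref{s3}--\ref{s5}, $u$ is always a normalized minimizer. The first order Taylor polynomial of $\varphi$ at $x$ is denoted by $T_x$, so that $|\varphi-T_x|\le r^{1+\beta}$ in $B_r(x)$.

Note that $\Phi_0(r)=r^{1+\tau_p}$, and that doubling $m$ or $r$ changes $\Phi_m(r)$ by a bounded factor. With $\mu=m+r^{\tau_p}$ and $\Phi=\Phi_m(r)$, we have
\begin{equation}\label{Phi2}
\frac\Phi r=(r^{\tau_p})^{\vartheta}\mu^{1-\vartheta},\qquad\vartheta:=\frac{p-\gamma}{2-\gamma}.
\end{equation}
Hence $m+\Phi/r\approx\mu$. Since $\mu^{p-2}(\Phi/r)^2=\Phi^\gamma$, this gives
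\begin{equation}\label{balance}
G_m(\Phi/r)\approx\Phi^\gamma.
\end{equation}

\section{Comparison with $p$-harmonic functions}\label{s2}

The $p$-harmonic replacement of $u$ in a ball $B$ is the $p$-harmonic function $h\in u+W^{1,p}_0(B)$. We begin with a preliminary bound, obtained by the usual Campanato scheme.

\begin{lemma}\label{lip}
A normalized minimizer is of class $C^1$ in $B_{3/4}$, and $|\nabla u|\le C$ there.
\end{lemma}

\begin{proof}
Take a smooth $\zeta\ge0$ that vanishes in $B_{7/8}$ and equals $2$ near $\partial B_1$. The competitor $\min\{u,\varphi+\zeta\}$ does not increase the potential. Since $\nabla u=\nabla\varphi$ a.e.\ on $\{u=\varphi\}$, it gives $\int_{B_{7/8}}|\nabla u|^p\le C$.

Let $x\in B_{3/4}$ and $r\le1/8$. Let $h$ be the replacement of $u$ in $B=B_r(x)$, and $v:=\max\{h,\varphi\}$. Put $\varepsilon:=\min\{\gamma,\beta,\beta(p-1)\}$. By convexity, and because $(\varphi-h)_+\in W_0^{1,p}(B)$,
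\begin{align*}
\int_B\big(H(\nabla v)-H(\nabla h)\big)&\le\int_B\big(A(\nabla\varphi)-A(\nabla\varphi(x))\big)\cdot\nabla(\varphi-h)_+\\
&\le Cr^\varepsilon\int_B(1+|\nabla h|).
\end{align*}
Also, $(v-\varphi)^\gamma-(u-\varphi)^\gamma\le|u-h|^\gamma\le r^\gamma(1+|u-h|/r)$. The minimality of $u$, \eqref{conv} and the Poincar\'e inequality yield
\begin{equation}\label{almost}
\int_B|V(\nabla u)-V(\nabla h)|^2\le Cr^\varepsilon f(r),\qquad f(r):=\int_{B_r(x)}(1+|\nabla u|^p).
\end{equation}
By Lemma \ref{pharm}, $f(\rho)\le C((\rho/r)^n+r^\varepsilon)f(r)$ for $\rho\le r$. Hence $f(r)\le Cr^{n-\varepsilon/2}$, by Lemma \ref{iter}. Inserting this in \eqref{almost} and using Lemma \ref{pharm} again, we see that $\tilde f(r):=\int_{B_r(x)}|V(\nabla u)-(V(\nabla u))_r|^2$ satisfies
$$
\tilde f(\rho)\le C(\rho/r)^{n+2\alpha_0}\tilde f(r)+Cr^{n+\varepsilon/2}.
$$
Lemma \ref{iter} and Campanato's theorem now bound a H\"older norm of $V(\nabla u)$.
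\end{proof}

Call $m\ge0$ \emph{admissible} in a ball if $p\ge2$ and $|\nabla u|\ge m$ there, or if $p<2$ and $|\nabla u|\le m$ there. In both cases $G_{|\nabla u|}\ge G_m$. The next lemma is the basic tool of Sections \ref{s3} and \ref{s4}.

\begin{lemma}\label{comp}
Let $u$ minimize $J_\delta$ in $B=B_r(x_0)$, with $\delta\le1$, and let $h$ be its replacement in $B$. Let $\ell$ be affine and $E\ge0$, with $\ell\le\varphi\le\ell+E$ in $B$. Then
$$
h\ge\ell\quad\text{and}\quad u\le h+E\quad\text{in }B.
$$
If $m$ is admissible in $B$, then also $h\le u+C\Phi_m(r)$ in $B$.
\end{lemma}

\begin{proof}
The comparison principle gives $h\ge\ell$. Thus $\min\{u,h+E\}\ge\varphi$ is a competitor, and it does not increase the potential. It follows that
$$
\int_{\{u>h+E\}}\big(H(\nabla u)-H(\nabla h)\big)\le0.
$$
As $\int_BA(\nabla h)\cdot\nabla(u-h-E)_+=0$, we get $(u-h-E)_+=0$ from \eqref{conv}.

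For the last bound, write $\Phi=\Phi_m(r)$ and set, for $k\ge0$,
$$
\psi_k:=\left(\frac{h-u}{\Phi}-k\right)_+\in W_0^{1,p}(B),\qquad S_k:=\{\psi_k>0\}.
$$
Compare $u$ with $u+\Phi\psi_k$, whose gradient is $\nabla h$ on $S_k$. Using $\int_BA(\nabla h)\cdot\nabla\psi_k=0$, \eqref{conv} and the subadditivity of $t^\gamma$, we obtain
$$
c\int_BG_m(\Phi|\nabla\psi_k|)\le\int_{S_k}\big(H(\nabla u)-H(\nabla h)\big)\le\Phi^\gamma\int_B\psi_k^\gamma.
$$
Since $G_m(t)/t$ increases, $t/t_0\le1+G_m(t)/G_m(t_0)$ for all $t\ge0$, $t_0>0$. Choose $t_0=\Phi/r$. By \eqref{balance} and Young's inequality,
$$
r\int_B|\nabla\psi_k|\le|S_k|+C\int_B\psi_k^\gamma\le C_\varepsilon|S_k|+\varepsilon\int_B\psi_k.
$$
For small universal $\varepsilon$, the Poincar\'e inequality absorbs the last term. The Sobolev inequality in $W^{1,1}_0$ then shows that $y(k):=r^{-n}\int_B\psi_k$ satisfies
$$
y(k)\le C\left(r^{-n}|S_k|\right)^{1+1/n}=C\left(-y'(k)\right)^{1+1/n}.
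$$
Therefore $y(0)\le C$, and $(y^{1/(n+1)})'\le-c$ a.e.\ on $\{y>0\}$. So $y$ vanishes at a universal level $k$.
\end{proof}

The bound $u\le h+E$ shows that all minimizers are locally bounded. For a normalized minimizer and $B_r(x_0)\subset B_{3/4}$, we may always take
\begin{equation}\label{choice}
\ell=T_{x_0}-r^{1+\beta},\qquad E=2r^{1+\beta}.
\end{equation}
The value $m=0$ is admissible if $p\ge2$, and a universal $m$ is admissible if $p<2$, by Lemma \ref{lip}. For these values $\Phi_m(r)\le Cr^{1+\tau}$, whence
\begin{equation}\label{close}
\|u-h\|_{L^\infty(B_r(x_0))}\le Cr^{1+\tau}.
\end{equation}

\section{Local $C^{1,\alpha}$ regularity estimates}\label{s3}

To iterate \eqref{close}, we need to subtract affine functions in the definition of $\sigma$. The following form of the dichotomy in \cite{ATU17,ATU18} allows this.

\begin{lemma}\label{shift}
Let $0<\alpha<\sigma$. If $h$ is $p$-harmonic in $B_1$ and $\ell$ is affine, then
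$$
\|h-\ell\|_{C^{1,\alpha}(B_{1/4})}\le C(n,p,\alpha)\|h-\ell\|_{L^\infty(B_1)}.
$$
\end{lemma}

\begin{proof}
Assume that $\ell(0)=0$ and $\|h-\ell\|_{L^\infty(B_1)}=1$, and let $M=|\nabla\ell|$. For $M\le M_0$ the claim follows from the definition of $\sigma$. For $M>M_0\ge1$, the function $h/M$ is bounded in $C^{1,\alpha}(B_{1/2})$ and lies within $1/M$ of $\ell/M$. If $M_0$ is large, interpolation gives $|\nabla h-\nabla\ell|\le M/2$ in $B_{1/2}$. There, $h-\ell$ solves
$$
\big(I+(p-2)\nu\otimes\nu\big):\nabla^2(h-\ell)=0,\qquad\nu=\nabla h/|\nabla h|,
$$
a uniformly elliptic equation whose coefficients are bounded in $C^{0,\alpha}$. The Schauder estimate concludes the proof.
\end{proof}

\begin{theorem}\label{local}
If $0<\alpha\le\tau$ and $\alpha<\sigma$, then
\begin{equation}\label{apriori}
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C,
\end{equation}
where $C$ depends also on $\alpha$. Moreover, for $B_r(x_0)\subset B_{3/4}$ and $\ell$ affine,
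\begin{equation}\label{grad}
\sup_{B_{r/2}(x_0)}|\nabla u-\nabla\ell|\le C\left(r^{-1}\|u-\ell\|_{L^\infty(B_r(x_0))}+r^\tau\right).
\end{equation}
Conversely, if \eqref{apriori} holds for all normalized minimizers, with some $\alpha\in(0,1)$ and a common $C$, then $\alpha\le\sigma$.
\end{theorem}

\begin{proof}
Fix $\alpha'\in(\alpha,\sigma)$ and $B_R(x)\subset B_{3/4}$. Let $e(r)$ be the distance in $L^\infty(B_r(x))$ from $u$ to the affine functions. By \eqref{close} and Lemma \ref{shift}, for $\rho\le r\le R$,
$$
e(\rho)\le C(\rho/r)^{1+\alpha'}e(r)+CR^{\tau-\alpha}r^{1+\alpha}.
$$
Lemma \ref{iter} gives $e(\rho)\le C(\rho/R)^{1+\alpha}(e(R)+R^{1+\tau})$. Apply this at all $x\in B_{r/2}(x_0)$, with $R=r/2$. Campanato's theorem yields
$$
r^{1+\alpha}[\nabla u]_{C^{0,\alpha}(B_{r/2}(x_0))}\le C\left(\|u-\ell\|_{L^\infty(B_r(x_0))}+r^{1+\tau}\right).
$$
This implies \eqref{apriori} by covering. With $\alpha=\min\{\tau,\sigma/2\}$, it implies \eqref{grad} by interpolation.

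For the converse, let $h$ be $p$-harmonic in $B_1$ with $|h|\le1$. Approximating $h$ by its dilations, we may assume that $h\in W^{1,p}(B_1)$. Let $u_\delta$ minimize $J_\delta$ with obstacle $-1$ and boundary values $h$. By truncation, $u_\delta\le1$, so $u_\delta$ is normalized. Comparison with $h$ gives $\int_{B_1}|V(\nabla u_\delta)-V(\nabla h)|^2\le C\delta$. Thus $u_\delta\to h$ in $W^{1,p}(B_1)$ as $\delta\to0$, and $h$ inherits \eqref{apriori}.
\end{proof}

\section{Growth estimates}\label{s4}

Write $w:=u-\varphi$. The estimates of this section do not involve the value of $\sigma$.

\begin{lemma}\label{harn}
If $B_r(x_0)\subset B_{3/4}$ and $m$ is admissible in $B_r(x_0)$, then
$$
\sup_{B_{r/2}(x_0)}w\le C\left(w(x_0)+r^{1+\beta}+\Phi_m(r)\right).
$$
\end{lemma}

\begin{proof}
Use Lemma \ref{comp} with \eqref{choice}. It gives $h-\ell\ge0$, $w\le h-\ell+E$, and $(h-\ell)(x_0)\le w(x_0)+E+C\Phi_m(r)$. Now apply Lemma \ref{ks}(i) to $h-\ell$.
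\end{proof}

\begin{theorem}\label{upper}
In $B_{1/2}$ one has $|\nabla w|\le Cw^{\tau/(1+\tau)}$. If $x_0\in B_{1/2}$, $w(x_0)=0$ and $m=|\nabla\varphi(x_0)|$, then
\begin{equation}\label{growth}
\sup_{B_r(x_0)}w\le C\left(r^{1+\beta}+\Phi_m(r)\right)\le Cr^{1+\tau},\qquad0<r\le\tfrac1{32}.
\end{equation}
\end{theorem}

\begin{proof}
Let $x\in B_{1/2}$ and $r\le1/4$. Lemma \ref{harn}, with the values of $m$ used for \eqref{close}, gives $w\le C(w(x)+r^{1+\tau})$ in $B_{r/2}(x)$. By \eqref{grad} with $\ell=T_x$,
\begin{equation}\label{grad2}
\sup_{B_{r/4}(x)}|\nabla u-\nabla\varphi(x)|\le C\left(w(x)/r+r^\tau\right).
\end{equation}
The first claim follows on taking $r=w(x)^{1/(1+\tau)}/8$, or letting $r\to0$ if $w(x)=0$. The second inequality in \eqref{growth} is immediate from \eqref{Phi}. We prove the first.

\emph{Case $p\ge2$.} By \eqref{grad2}, $|\nabla u-\nabla\varphi(x_0)|\le C_1r^\tau$ in $B_{2r}(x_0)$. If $m\ge2C_1r^\tau$, then $m/2$ is admissible in this ball, and Lemma \ref{harn} gives \eqref{growth}. Otherwise we use the admissible value $0$. The resulting term $r^{1+\tau_p}$ is at most $r^{1+\beta}$ if $\beta\le\tau_p$. If $\beta>\tau_p$, then $m\le2C_1r^{\tau_p}$, so this term is at most $C\Phi_m(r)$.

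\emph{Case $p<2$.} For $r\le1/4$, the number $L(r):=\sup_{B_r(x_0)}|\nabla u|$ is admissible in $B_r(x_0)$. By Lemma \ref{harn}, the rescaling \eqref{scal} of $u$ in $B_{r/2}(x_0)$ is a normalized minimizer for
$$
M=C\left(m+r^\beta+r^{\tau_p}+\Phi_{L(r)}(r)/r\right).
$$
Hence $L(r/4)\le CM$, by Lemma \ref{lip}. Now $\vartheta\in(0,1)$ in \eqref{Phi2}, so Young's inequality gives
$$
L(r/4)\le\tfrac18L(r)+C\left(m+r^\beta+r^{\tau_p}\right).
$$
Since $\min\{\beta,\tau_p\}\le1$, iteration yields $L(r)\le m':=C(m+r^\beta+r^{\tau_p})$. Using \eqref{Phi2} and Young's inequality once more,
$$
\Phi_{m'}(r)\le C\left(\Phi_m(r)+r^{1+\beta}+r^{1+\tau_p}\right).
$$
Finally, $r^{1+\tau_p}=\Phi_0(r)\le\Phi_m(r)$, and Lemma \ref{harn} in $B_{2r}(x_0)$ gives \eqref{growth}.
\end{proof}

\section{Non-degeneracy estimates}\label{s5}

We now show that the term $\Phi_m$ in \eqref{growth} is attained.

\begin{lemma}\label{nondeg}
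There is $\varepsilon\in(0,1)$, depending only on $n,p,\gamma,\beta,\delta$, with the following property. Let $B_R(x)\subset B_{3/4}$ and $m=|\nabla\varphi(x)|$, and suppose that
\begin{equation}\label{small}
r^{1+\beta}\le\varepsilon^2\Phi_m(r)\quad\text{for all }r\le R.
\end{equation}
If $w\le\varepsilon\Phi_m(R)$ in $B_R(x)$, then $w(x)=0$.
\end{lemma}

\begin{proof}
Suppose that $r\le R$ and $w\le\varepsilon\Phi$ in $B_r(x)$, where $\Phi=\Phi_m(r)$. Let $\zeta\ge0$ vanish in $B_{r/2}(x)$ and equal $1$ near $\partial B_r(x)$, with $|\nabla\zeta|\le C/r$. Compare $u$ with $\min\{u,\varphi+\varepsilon\Phi\zeta\}$ in $B_r(x)$. Subtracting from $H$ its tangent plane at $\nabla\varphi(x)$ does not change the difference of the energies, and leaves a non-negative integrand. By \eqref{conv}, \eqref{small} and \eqref{balance},
$$
\delta\int_{B_{r/2}(x)}w^\gamma\le Cr^nG_m\left(r^\beta+C\varepsilon\Phi/r\right)\le C\varepsilon r^n\Phi^\gamma.
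$$
Downward variations decrease the potential, so $u$ is $p$-subharmonic in $\{w>0\}$. Apply Lemma \ref{ks}(ii) in $B_{r/2}(x)$ with $\ell=T_x+r^{1+\beta}\ge\varphi$. We get
$$
\sup_{B_{r/4}(x)}w\le2r^{1+\beta}+C(\varepsilon/\delta)^{1/\gamma}\Phi\le\varepsilon\Phi_m(r/4),
$$
if $\varepsilon$ is small, because $\gamma<1$. By induction, $w(x)\le\varepsilon\Phi_m(4^{-j}R)$ for all $j$.
\end{proof}

\begin{theorem}\label{lower}
Let $x_0\in\partial\{u>\varphi\}\cap B_{1/2}$ and $m=|\nabla\varphi(x_0)|$. Assume that $\beta>\tau_2$, and that either $\beta>\tau_p$ or $m>0$. Then
$$
\varepsilon\Phi_m(r)\le\sup_{B_r(x_0)}(u-\varphi)\le C\Phi_m(r),\qquad0<r\le r_0.
$$
The radius $r_0$ depends on $n,p,\gamma,\beta,\delta$, and also on $m$ if $\beta\le\tau_p$.
\end{theorem}

\begin{proof}
For $m'\in[0,1]$ and $r\le1$, we have $\Phi_{m'}(r)\ge cr^{1+\max\{\tau_p,\tau_2\}}$. If in addition $m'\ge m/2>0$, then $\Phi_{m'}(r)\ge c(m)r^{1+\tau_2}$. Hence \eqref{small} holds with $R=r_0$ at all $x$ near $x_0$. The upper bound now follows from \eqref{growth}. For the lower one, apply Lemma \ref{nondeg} at points $x\to x_0$ with $w(x)>0$.
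\end{proof}

\section{Dimension-free estimates}\label{s6}

This section is devoted to \eqref{dimfree} and is independent of the previous ones. Throughout,
$$
p\ge2,\qquad q:=p-2,\qquad k:=p-1.
$$
Here $C$ and $c$ denote \emph{absolute} constants, while $K$ may depend on $n$ and $p$.

We first construct the distance used in the doubling of variables. For $D\in\R^n$ with $0<|D|\le2$, put $e=D/|D|$ and split vectors as $z=z^\perp+z_ee$. For $s>0$, let
$$
N_s(D,z):=z\cdot(I+sD\otimes D)^{-1}z=|z^\perp|^2+\frac{z_e^2}{1+s|D|^2}.
$$
Take $t:=Mk$, where $M\ge1$ is an absolute constant fixed in the next lemma, and set
$$
F:=\log N_t+\log N_{4t},\qquad\|z\|^2:=N_t(D,z),\qquad|d|_*^2:=t|d^\perp|^2+\frac{d_e^2}{|D|^2}.
$$
Observe that $\|z\|\le|z|$, $t\|d\|^2\le|d|_*^2$, $|D|_*=1$ and $N_t/4\le N_{4t}\le N_t$. Quadratic forms are evaluated with square brackets.

\begin{lemma}\label{dist}
There are absolute constants $M$ and $c_0>0$ such that the following hold at every $(D,z)$ with $\|z\|=1$.
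\begin{enumerate}
\item[(i)] The first and second derivatives of $F$ in a direction $(d,\zeta)$ are bounded by $C(|d|_*+\|\zeta\|)$ and $C(|d|_*+\|\zeta\|)^2$, respectively.
\item[(ii)] There is a unit vector $\omega$ with $4F_{zz}[\omega]+qF_{zz}[D]\le-c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in\{t,4t\}$ and $y=(I+sD\otimes D)^{-1}z$. In the direction $(d,\zeta)$,
\begin{align*}
N_s'&=2y\cdot\zeta-2s(y\cdot D)(y\cdot d),\\
N_s''&=2N_s\big(D,\zeta-s(y\cdot d)D-s(y\cdot D)d\big)-2s(y\cdot d)^2.
\end{align*}
Since $|y\cdot v|\le\|v\|$ for every $v$, this gives (i), with $C$ independent of $M$. In particular, $q|F_{zz}[D]|\le Cq/t\le C/M$. We fix $M$ so that this is at most $1/4$.

If $t|D|^2\le2$, then $|z|^2\le3$. By homogeneity, $F_{zz}[z]=-4$, so $\omega=z/|z|$ satisfies (ii).

Let $t|D|^2>2$. Put $\mu_1=(1+t|D|^2)^{-1}$, $\mu_2=(1+4t|D|^2)^{-1}$, and
$$
\kappa=(\mu_1/\mu_2)^{1/2}\in[\sqrt3,2],\qquad\rho=|z^\perp|,\qquad s=(\mu_1\mu_2)^{1/4}|z_e|.
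$$
Then $\rho^2+s^2\le1$ and
$$
F=f(\rho,s):=\log(\rho^2+\kappa s^2)+\log(\rho^2+s^2/\kappa).
$$
Note that $f(\rho,s)=f(s,\rho)$. The function $\psi(y)=(y-1)/(y+1)^2$ increases on $[0,3]$. Thus, for $s\le\rho$,
$$
f_{\rho\rho}=\frac2{\rho^2}\left(\psi\Big(\frac{\kappa s^2}{\rho^2}\Big)+\psi\Big(\frac{s^2}{\kappa\rho^2}\Big)\right)\le\frac{2}{\rho^2}\big(\psi(\kappa)+\psi(1/\kappa)\big)=-\frac2{\rho^2}\left(\frac{\kappa-1}{\kappa+1}\right)^2\le-\frac18,
$$
and $\omega=z^\perp/\rho$ satisfies (ii). For $s>\rho$, symmetry gives $f_{ss}\le-1/8$. With $\omega=e$, the left side of (ii) is then
$$
(4+q|D|^2)(\mu_1\mu_2)^{1/2}f_{ss}\le-\frac{k|D|^2\mu_2}{8}\le-\frac1{40M}.\qedhere
$$
\end{proof}

The next lemma controls the direction of the gradient. It is the main step of the section.

\begin{lemma}\label{twopoint}
There is an absolute constant $\eta\in(0,1/2)$ such that the following holds with $\alpha=\eta^2/k$. Let $h$ be $p$-harmonic in $B_2$ with $|\nabla h|\le1$, and let $\nu=\nabla h/|\nabla h|$. Then, for all non-critical points $x,y\in B_{1/2}$,
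$$
|\nabla h(x)|\,|\nabla h(y)|\,|\nu(x)-\nu(y)|^2\le K|x-y|^{4\alpha}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.} Set
$$
\theta:=1-\eta/k,\qquad\alpha_1:=\min\{\alpha,\sigma/16\},\qquad\Lambda(s):=\log\left(e^{\alpha s}+\varsigma e^{\alpha_1s}\right),
$$
where $\varsigma\in(0,1)$. Then $\alpha_1\le\Lambda'\le\alpha$ and $0\le\Lambda''\le\alpha\Lambda'$. With $v:=\log|\nabla h|$ and $\chi(x):=-\log(1-|x|^2)$, define
\begin{align*}
\Gamma(D,z)&:=-\theta\log|D|^2+\Lambda(F(D,z)),\\
\Theta(x,y)&:=v(x)+v(y)-\Gamma\big(\nu(x)-\nu(y),x-y\big)-\chi(x),
\end{align*}
for non-critical $x\in B_1$, $y\in\overline B_{3/2}$ with $\nu(x)\ne\nu(y)$. If there are no such pairs, there is nothing to prove. We have $|z|^4/K\le e^F\le|z|^4$ and
$$
|\nabla h(x)|\,|\nabla h(y)|\,|\nu(x)-\nu(y)|^{2\theta}\le|\nabla h(x)-\nabla h(y)|^{2\theta}\le K|x-y|^{\sigma/2}.
$$
Since $\varsigma>0$, the function $e^\Theta$ extends by zero to a continuous function on $\overline B_1\times\overline B_{3/2}$. So $\Theta$ has a maximum point $(x,y)$. We claim that, with $K$ independent of $\varsigma$,
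\begin{equation}\label{claim}
\varrho:=\frac{|x-y|}{1-|x|^2}\ge\frac1K.
\end{equation}
As $4\alpha\le1$, this implies $\max e^\Theta\le K$, and the lemma follows by letting $\varsigma\to0$.

The claim is clear if $|y|=3/2$, so assume that the maximum is interior. Subscripts $1$ and $2$ will denote values at $x$ and $y$. Put $D=\nu_1-\nu_2$ and $z=x-y$. After a dilation, which only translates the argument of $\Lambda$, we may assume that $\|z\|=1$. Then $|\nabla\chi|\le K\varrho$ and $|\nabla^2\chi|\le K\varrho^2$ at $x$. Write $\bar\alpha:=\Lambda'(F(D,z))$ and
$$
P:=\Gamma_D=-\frac{2\theta e}{|D|}+\bar\alpha F_D,\qquad g:=\Gamma_z=\bar\alpha F_z.
$$

\emph{Step 2: the inequality at the maximum.} Near non-critical points, $h$ is smooth and $a:\nabla^2h=0$, where $a:=I+q\nu\otimes\nu$. Differentiating gives
$$
\mathcal L(\nabla h)=0,\qquad\mathcal L:=a:\nabla^2+2q\,b\cdot\nabla,\qquad b:=(\nabla\nu)\nu.
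$$
Let $\xi$ be a centered random vector with covariance $a$, and let $\dot v=\nabla v\cdot\xi$ and $\dot\nu=(\nabla\nu)\xi$. Note that $\dot\nu\perp\nu$. Splitting $\mathcal L(e^v\nu)=0$ into components parallel and orthogonal to $\nu$, we find
\begin{equation}\label{system}
\mathcal Lv=\E\left(|\dot\nu|^2-\dot v^2\right),\qquad\mathcal L\nu=-\E\left(|\dot\nu|^2\nu+2\dot v\dot\nu\right).
\end{equation}
Now let $(\xi_1,\xi_2)$ be any pair of centered random vectors with covariances $a_1$ and $a_2$. Put $\dot D=\dot\nu_1-\dot\nu_2$ and $\dot z=\xi_1-\xi_2$. Since $\nabla\Theta=0$,
\begin{equation}\label{first}
\dot v_1=P\cdot\dot\nu_1+(g+\nabla\chi)\cdot\xi_1,\qquad\dot v_2=-P\cdot\dot\nu_2-g\cdot\xi_2.
\end{equation}
Adding $2q(b_1\cdot\nabla_x\Theta+b_2\cdot\nabla_y\Theta)=0$ to $\E\nabla^2\Theta[(\xi_1,\xi_2)]\le0$, we get
$$
0\ge\mathcal Lv_1+\mathcal Lv_2-P\cdot(\mathcal L\nu_1-\mathcal L\nu_2)-\E\Gamma''[(\dot D,\dot z)]-2q\,g\cdot(b_1-b_2)-\mathcal L\chi.
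$$
By \eqref{system} and \eqref{first}, this reads
\begin{equation}\label{key}
0\ge\E\left(I_1+I_2-\Gamma''[(\dot D,\dot z)]-I_3\right)-2q\,g\cdot(b_1-b_2)-\mathcal L\chi,
\end{equation}
where
\begin{align*}
I_1&:=(1+P\cdot\nu_1)|\dot\nu_1|^2+(1-P\cdot\nu_2)|\dot\nu_2|^2,\\
I_2&:=(P\cdot\dot\nu_1)^2+(P\cdot\dot\nu_2)^2,\\
I_3&:=((g+\nabla\chi)\cdot\xi_1)^2+(g\cdot\xi_2)^2.
\end{align*}

\emph{Step 3: the coupling.} Let $Z,Z'$ in $\R^n$ and $W,W'$ in $\R$ be independent standard Gaussians. Let $\omega$ be given by Lemma \ref{dist}. Let $\Pi$ be the orthogonal projection onto the span of $(\nabla\nu)_1^TP$ and $(\nabla\nu)_2^TP$, which has dimension at most two. For $\lambda:=\varepsilon/k$, with $\varepsilon\in(0,1/2)$, set $\xi_1:=Z+\sqrt q\,W\nu_1$ and, by an independent toss,
$$
\xi_2:=\begin{cases}Z-2(Z\cdot\omega)\omega+\sqrt q\,W\nu_2&\text{with probability }1-\lambda,\\Z+\Pi(Z'-Z)+\sqrt q\,W'\nu_2&\text{with probability }\lambda.\end{cases}
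$$
The covariances are $a_1$ and $a_2$. In the first case $\dot z=2(Z\cdot\omega)\omega+\sqrt q\,WD$. In the second, the mean of $|\dot z|^2$ is at most $4+2q\le4k$. By Lemma \ref{dist}, we can fix an absolute $\varepsilon$ such that
\begin{equation}\label{gain}
\E\|\dot z\|^2\le C,\qquad\E F_{zz}[\dot z]\le-(1-\lambda)c_0+C\varepsilon\le-c_0/2.
\end{equation}
In the first case, $\dot D$ is the sum of $\sqrt q\,W(b_1-b_2)$ and a linear function of $Z$. Therefore
\begin{equation}\label{drift}
q^2\|b_1-b_2\|^2\le2q\,\E\|\dot D\|^2\le2\,\E|\dot D|_*^2.
\end{equation}
In the second case, $P\cdot\dot\nu_1$ and $P\cdot\dot\nu_2$ are independent. Their second moments are the same in both cases, so
\begin{equation}\label{indep}
\E\big(P\cdot(\dot\nu_1+\dot\nu_2)\big)^2\ge\lambda\,\E I_2\ge\frac\lambda2\,\E(P\cdot\dot D)^2.
\end{equation}

\emph{Step 4: estimates.} Set
$$
S:=|\dot\nu_1|^2+|\dot\nu_2|^2,\qquad X:=\frac{|\dot D^\perp|^2}{|D|^2},\qquad Y:=\frac{\dot D_e^2}{|D|^2},
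$$
so that $|\dot D|_*^2\le4tX+Y$. With $\Sigma:=\nu_1+\nu_2$, which is orthogonal to $e$,
$$
I_1=\left(1+\tfrac12P\cdot D\right)S+\tfrac12(P\cdot\Sigma)\,\dot D\cdot(\dot\nu_1+\dot\nu_2).
$$
Lemma \ref{dist}(i) gives $|P\cdot D+2\theta|\le C\alpha$ and $|P\cdot\Sigma|\le C\alpha\sqrt t$. From $\dot\nu_i\perp\nu_i$ we obtain $(\dot\nu_1+\dot\nu_2)\cdot D=-\dot D\cdot\Sigma$, and hence $|(\dot\nu_1+\dot\nu_2)_e|\le2\sqrt X$. Thus $|\dot D\cdot(\dot\nu_1+\dot\nu_2)|\le C\sqrt{SX}$, and
\begin{equation}\label{e1}
I_1\ge(1-\theta-C\alpha)S-C\alpha tX.
\end{equation}
Next, $(P\cdot\dot D)^2\ge4\theta^2Y-C\alpha|\dot D|_*^2$ and $2I_2=(P\cdot\dot D)^2+(P\cdot(\dot\nu_1+\dot\nu_2))^2$. By \eqref{indep},
\begin{equation}\label{e2}
\E I_2\ge(2+\lambda)\theta^2\,\E Y-C\alpha\,\E|\dot D|_*^2.
\end{equation}
The second derivative of $\log|D|^2$ in the direction $\dot D$ is $2(X-Y)$. By Lemma \ref{dist}(i) and polarization,
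$$
-\Gamma''[(\dot D,\dot z)]\ge2\theta(X-Y)-\bar\alpha F_{zz}[\dot z]-C\bar\alpha\left(\|\dot z\|\,|\dot D|_*+|\dot D|_*^2+\alpha\|\dot z\|^2\right).
$$
Moreover, $|2q\,g\cdot(b_1-b_2)|\le C\bar\alpha(\E|\dot D|_*^2)^{1/2}$, by \eqref{drift}. Using \eqref{gain} and Young's inequality, we arrive at
\begin{equation}\label{e3}
\begin{aligned}
&-\E\Gamma''[(\dot D,\dot z)]-2q\,g\cdot(b_1-b_2)\\
&\qquad\ge2\theta\,\E(X-Y)+\left(\frac{c_0}4-C\alpha\right)\bar\alpha-C\alpha\,\E|\dot D|_*^2.
\end{aligned}
\end{equation}
Finally, $|g|\le C\bar\alpha$ and $|b_1|^2\le\E S$, so
\begin{equation}\label{e4}
\E I_3+\mathcal L\chi\le Ck\alpha\bar\alpha+\alpha\,\E S+K\varrho^2.
\end{equation}
Insert \eqref{e1}--\eqref{e4} in \eqref{key}. We have $\alpha=\eta^2/k$, $\alpha t=M\eta^2$, $\theta\ge1/2$ and $(2+\lambda)\theta^2-2\theta\ge(\varepsilon/4-2\eta)/k$. Therefore
\begin{align*}
K\varrho^2\ge{}&\frac{\eta-C\eta^2}{k}\,\E S+(1-C\eta^2)\,\E X\\
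&+\frac{\varepsilon/4-2\eta-C\eta^2}{k}\,\E Y+\left(\frac{c_0}4-C\eta^2\right)\bar\alpha.
\end{align*}
For a small absolute $\eta$, the right side is at least $c_0\alpha_1/8$. This proves \eqref{claim}.
\end{proof}

\begin{theorem}\label{sigma}
There is an absolute constant $\gamma_0>0$ such that $\sigma(n,p)\ge\gamma_0/(p-1)$ for all $n\ge2$ and $p\ge2$.
\end{theorem}

\begin{proof}
Let $\gamma_0:=2\eta^2$ and $s:=\gamma_0/k<1/2$. Take $h$ as in Lemma \ref{twopoint}, $x_0\in B_{1/4}$, $r\le1/4$, and $L(r):=\sup_{B_r(x_0)}|\nabla h|$. We first show that
\begin{equation}\label{oscil}
\osc_{B_{r/2}(x_0)}\nabla h\le\tfrac14L(r)+Kr^s.
\end{equation}
If not, there is a sequence of counterexamples with $L(r)/r^s\to\infty$. Along a subsequence, the functions $(h(x_0+rx)-h(x_0))/(rL(r))$ converge in $C^1_{\loc}(B_1)$ to a $p$-harmonic function that is not affine. By Lemma \ref{twopoint}, the gradient of the limit has a single direction. The limit is then a $p$-harmonic function of one variable, hence affine, which is a contradiction.

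From \eqref{oscil}, $L(r/2)\le|\nabla h(x_0)|+L(r)/4+Kr^s$. By iteration,
$$
L(r)\le K\left(|\nabla h(x_0)|+r^s\right).
$$
Put $\rho:=|\nabla h(x_0)|^{1/s}/4$. For $\rho\le r\le1/4$ we obtain $|\nabla h-\nabla h(x_0)|\le Kr^s$ in $B_r(x_0)$. If $\rho>0$, consider $h(x_0+\rho x)/(\rho|\nabla h(x_0)|)$. Its gradient is bounded by $K$ in $B_1$ and has length one at the origin. By Lemma \ref{pharm}, it stays away from zero in a ball of radius $1/K$, where Schauder estimates apply. Hence, for $r<\rho$,
$$
|\nabla h-\nabla h(x_0)|\le K\rho^s\,\frac r\rho\le Kr^s\quad\text{in }B_r(x_0).
$$
The interior Lipschitz estimate and a covering argument now give $\sigma\ge s$.
\end{proof}

\section{Optimal regularity}\label{s7}

It remains to check that $\tau$ is attained, whichever term realizes the minimum in \eqref{tau}.

\begin{lemma}\label{examples}
For all $n,p,\gamma,\beta$, there are an obstacle $\varphi\in C^{1,\beta}(B_1)$, a minimizer $u$ of \eqref{J} and a free boundary point $y$ such that, for small $r$,
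$$
\sup_{x\in B_r(y)}|u(x)-u(y)-\nabla u(y)\cdot(x-y)|\ge cr^{1+\tau}.
$$
\end{lemma}

\begin{proof}
Suppose first that $\tau=\min\{\tau_p,\tau_2\}$. Take $\varphi\equiv0$ if $p\ge2$, and $\varphi=x_1/4$ if $p<2$. Let $u$ be a minimizer with boundary values $\varphi+s$, $s>0$. By Lemma \ref{comp}, $u\le\varphi+s$. For small $s$, Lemma \ref{nondeg}, applied with $\beta=1$, gives $u(0)=\varphi(0)$. Since $u\not\equiv\varphi$, there is a free boundary point. Rescaling around it and applying Theorem \ref{lower} with $\beta=1$ gives the claim.

Suppose now that $\tau=\beta<\min\{\tau_p,\tau_2\}$. Let
$$
\psi:=-|x|^{1+\beta},\qquad\varphi:=\left(1+\sin^2(N\log|x|)\right)\psi\in C^{1,\beta}(B_1),
$$
with $N$ so large that $c_1:=\int_{B_1}(H(\nabla\varphi)-H(\nabla\psi))>0$. Let $u$ be a minimizer with boundary values $-1$. The function $\psi\ge\varphi$ is $p$-superharmonic, so comparison with $\min\{u,\psi\}$ gives $u\le\psi$, as in Lemma \ref{comp}. Thus $u(0)=0$, $\nabla u(0)=0$ and $|u(x)|\ge|x|^{1+\beta}$.

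To see that $0$ is a free boundary point, let $\rho=e^{-j\pi/N}$, $j\in\mathbb N$. If $u=\varphi$ in $B_\rho$, then replacing $u$ by $\psi$ in $B_\rho$ yields
$$
c_1\rho^{n+p\beta}\le\int_{B_\rho}(\psi-\varphi)^\gamma\le C\rho^{n+(1+\beta)\gamma}.
$$
This fails for large $j$, because $\beta<\tau_p$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{main}
Let $n\ge2$, $p\in(1,\infty)$, $\gamma\in(0,1)$ and $\varphi\in C^{1,\beta}(\Omega)$, $\beta\in(0,1]$. Let $u$ be a minimizer of \eqref{J}, let $\Omega'\subset\subset\Omega$, and let $\tau$ be given by \eqref{tau}. There are $C,r_0>0$, depending only on $n,p,\gamma,\beta$, $\Omega'$, $\Omega$, $\|\varphi\|_{C^{1,\beta}(\Omega)}$ and a local bound for $|u|$, such that the following hold.
\begin{enumerate}
\item[(i)] For $y\in\partial\{u>\varphi\}\cap\Omega'$ and $r<r_0$,
$$
\sup_{x\in B_r(y)}|u(x)-u(y)-\nabla u(y)\cdot(x-y)|\le C\left(r^{1+\beta}+\Phi_{|\nabla\varphi(y)|}(r)\right).
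$$
In particular, $u$ is $C^{1,\tau}$ at the free boundary. The exponent $\tau$ is optimal for every choice of $n,p,\gamma,\beta$.
\item[(ii)] If $\beta>\max\{\tau_p,\tau_2\}$, then for the same $y$ and $r$,
$$
C^{-1}\Phi_{|\nabla\varphi(y)|}(r)\le\sup_{B_r(y)}(u-\varphi)\le C\Phi_{|\nabla\varphi(y)|}(r).
$$
\item[(iii)] $u\in C^{1,\alpha}_{\loc}(\Omega)$ whenever $0<\alpha\le\tau$ and $\alpha<\sigma$. The estimate \eqref{apriori} fails for every $\alpha>\min\{\tau,\sigma\}$.
\item[(iv)] $u\in C^{1,\tau}_{\loc}(\Omega)$ if $n=2$, or if $p=2$, or if $p>2$ and $\gamma\le\gamma_0$, where $\gamma_0$ is the absolute constant of Theorem \ref{sigma}.
\end{enumerate}
\end{theorem}

\begin{proof}
Minimizers are locally bounded. Hence \eqref{scal}, with a fixed radius and a large $M$, turns $u$ into a normalized minimizer around any point of $\Omega'$. This changes $\Phi$ only by a bounded factor. At a contact point $y$ we have $\nabla u(y)=\nabla\varphi(y)$. Thus (i) follows from Theorem \ref{upper} and Lemma \ref{examples}, (ii) from Theorem \ref{lower}, and (iii) from Theorem \ref{local} and Lemma \ref{examples}.

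For (iv), it suffices to check that $\tau<\sigma$. We always have $\tau<\min\{1,1/(p-1)\}$. This settles the case $p=2$, where $\sigma=1$, and the case $n=2$, by Lemma \ref{plane}. In the last case $\tau\le\tau_p<\gamma_0/(p-1)\le\sigma$, by Theorem \ref{sigma}.
\end{proof}

\begin{remark}
The supremum of $\tau$ over $\gamma$ and $\beta$ is $\min\{1,1/(p-1)\}$. By (iii), the estimate \eqref{apriori} holds with $\alpha=\tau$ for all $\gamma$ and $\beta$ if and only if $\sigma\ge\min\{1,1/(p-1)\}$. The preprints \cite{LeeLee,MWZ1} give this inequality for $2<p<2+\varepsilon_n$ and for $p\ge p_0(n)$. In those ranges, (iv) therefore holds for every $\gamma\in(0,1)$. Our proofs do not rely on these preprints.
\end{remark}

\appendix
\section{}\label{A}

The first result is \cite[Lemma 5.13]{GM}.

\begin{lemma}\label{iter}
Let $f\ge0$ be non-decreasing and $a>b>0$. Suppose that $f(\rho)\le C_0((\rho/r)^a+\varepsilon)f(r)+C_1r^b$ for $0<\rho\le r\le R$. If $\varepsilon\le\varepsilon_0(C_0,a,b)$, then $f(\rho)\le C(C_0,a,b)\big((\rho/R)^bf(R)+C_1\rho^b\big)$ for $0<\rho\le R$.
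\end{lemma}

For the next one, see \cite{DiB,DSV}.

\begin{lemma}\label{pharm}
There are $\alpha_0,C>0$, depending only on $n$ and $p$, such that every $p$-harmonic $h\in W^{1,p}(B_r)$ satisfies $\sup_{B_{r/2}}|\nabla h|^p\le C(|\nabla h|^p)_r$ and, for $\rho\le r$,
$$
\int_{B_\rho}|V(\nabla h)-(V(\nabla h))_\rho|^2\le C\left(\frac\rho r\right)^{n+2\alpha_0}\int_{B_r}|V(\nabla h)-(V(\nabla h))_r|^2.
$$
Moreover, $\sigma(n,p)>0$, and $h$ is smooth where $\nabla h\ne0$.
\end{lemma}

The planar bound is contained in the estimates of \cite{LL}. For $p>2$, see also \cite[Proposition 2]{ATU17}.

\begin{lemma}\label{plane}
For $1<p<\infty$, one has $\sigma(2,p)\ge\min\{1,1/(p-1)\}$.
\end{lemma}

The last result is a form of the Krylov--Safonov estimates.

\begin{lemma}\label{ks}
Let $v$ be continuous in $B_r$ and let $\ell$ be affine.
\begin{enumerate}
\item[(i)] If $v$ is $p$-harmonic and $v\ge\ell$, then $\sup_{B_{r/2}}(v-\ell)\le C(n,p)(v-\ell)(0)$.
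\item[(ii)] If $v$ is $p$-subharmonic in $\{v>\ell\}$, then $\sup_{B_{r/2}}(v-\ell)\le C(n,p,\gamma)\big((v-\ell)_+^\gamma\big)_r^{1/\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal M^+$ be the Pucci operator with ellipticity constants $\min\{1,p-1\}$ and $\max\{1,p-1\}$. A quadratic polynomial $Q$ with invertible Hessian and $\mathcal M^+(\nabla^2Q)<0$ is weakly $p$-superharmonic. By the comparison principle, it cannot touch a $p$-subharmonic function strictly from above. Hence $p$-subharmonic functions, and their differences with $\ell$, are viscosity subsolutions of $\mathcal M^+=0$. The symmetric statement holds for $p$-superharmonic functions. Now (i) and (ii) are the Harnack inequality and the local maximum principle of \cite[Theorems 4.3 and 4.8]{CC}, applied to $v-\ell$ and $(v-\ell)_+$.
\end{proof}

\end{document}
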